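\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\uhs}{\mathbb{R}^{n+1}_+}
\newcommand{\Lip}{\operatorname{Lip}_c}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathbf{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{\bf A characterization of commutator estimates for the Dirichlet-to-Neumann map associated to elliptic operators with bounded measurable coefficients on $\uhs$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Let $\Lambda$ be the Dirichlet-to-Neumann map of $L=-\dv(A\nabla)$ in the upper half-space, where $A$ is bounded, measurable and elliptic, but need not be symmetric or $t$-independent. When $A$ is real, or has small imaginary part, we find necessary and sufficient conditions for the estimate $\|[\Lambda,g]f\|_r\lesssim\|\nabla g\|_q\|f\|_p$, for all $1<p,q\le\infty$ and $1\le r<\infty$ with $1/r=1/p+1/q$. In particular, Calder\'on's $L^2$ commutator bound holds for $\Lambda$ exactly when the $L^2$ Regularity problem is solvable for $L$ and its adjoint. We also give a sufficient condition valid for all complex elliptic $A$.

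\tableofcontents

\section{Introduction}

Consider the operator $L:=-\dv(A\nabla)$ in $\uhs=\{(x,t):x\in\rn,\ t>0\}$, $n\ge1$, where $A=A(x,t)$ is a measurable complex matrix such that
\[
\re (A\xi\cdot\overline\xi)\ge\gamma|\xi|^2\quad(\xi\in\mathbb C^{n+1}),\qquad \|A\|_\infty\le\gamma^{-1}. \tag{1.1}
\]
The dependence of $A$ on $t$ is unrestricted. Dot products and pairings will be bilinear, so we work with the transpose $L^\top:=-\dv(A^\top\nabla)$, which differs from $L^*$ only by complex conjugation.

Let $\Lip$ be the space of compactly supported Lipschitz functions on $\rn$. For $f\in\Lip$, let $u_f$ be the solution of $Lu=0$ with $\nabla u\in L^2(\uhs)$ and trace $f$. The Dirichlet-to-Neumann map is given by
\[
\langle\Lambda f,h\rangle:=\iint_{\uhs}A\nabla u_f\cdot\nabla\Phi, \tag{1.2}
\]
where $\Phi$ is any function with trace $h$ and $\nabla\Phi\in L^2$. Its transpose $\Lambda^\top$ is the Dirichlet-to-Neumann map of $L^\top$. With $[\Lambda,g]f:=\Lambda(gf)-g\Lambda f$, we study the estimate
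\[
\|[\Lambda,g]f\|_r\le C\|\nabla g\|_q\|f\|_p,\qquad f,g\in\Lip, \tag{1.3}
\]
in the range
\[
1<p,q\le\infty,\qquad 1\le r<\infty,\qquad \frac1r=\frac1p+\frac1q. \tag{1.4}
\]
This omits only three H\"older triples in $[1,\infty]^3$, and for those (1.3) is false for the Laplacian.

Solvability of the Regularity and Dirichlet problems will mean that, for all $f\in\Lip$,
\begin{align*}
\|\nabla u_f\|_{N^s}&\le C\|\nabla f\|_s, \tag*{$(R)^L_s$}\\
\|u_f\|_{N^s}+\|t\nabla u_f\|_{T^s}&\le C\|f\|_s. \tag*{$(D)^L_s$}
\end{align*}
Here $N^s$ and $T^s$ denote the $L^s$ norms of the averaged non-tangential maximal function and of the square function, and $T^\infty$ is the Carleson norm (see Section 2). Let $s(L)$ be the supremum of those $s\in(1,\infty)$ for which $(R)^L_s$ holds, with $s(L)=1$ if there are none.

Our first result applies to all complex coefficients.

\begin{theorem}
Assume (1.1) and (1.4). If $s(L)>1$ and $s(L^\top)>1$, and if $(D)^L_p$ and $(D)^{L^\top}_{r'}$ hold, then (1.3) holds.
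\end{theorem}

The second, which is our main result, is a complete characterization for real matrices and their small complex perturbations.

\begin{theorem}
There is $\epsilon_0=\epsilon_0(n,\gamma)>0$ such that, if $A$ satisfies (1.1) and $\|\im A\|_\infty\le\epsilon_0$, then for all exponents as in (1.4),
\[
\text{(1.3) holds}\quad\Longleftrightarrow\quad r<s(L)\ \text{ and }\ p'<s(L^\top).
\]
Moreover, for $1<s<\infty$, the condition $s<s(L)$ is equivalent to $(R)^L_s$, and also to
\[
\|\Lambda f\|_s\le C\|\nabla f\|_s,\qquad f\in\Lip. \tag{1.5}
\]
\end{theorem}

For such $A$, therefore, the bound
\[
\|[\Lambda,g]f\|_2\le C\|\nabla g\|_\infty\|f\|_2 \tag{1.6}
\]
holds if and only if $(R)_2$ holds for both $L$ and $L^\top$, while
\[
\|[\Lambda,g]f\|_2\le C\|\nabla g\|_2\|f\|_\infty \tag{1.7}
\]
holds if and only if $(R)^L_2$ holds and $(R)^{L^\top}_s$ holds for some $s>1$. Since formally $[\Lambda,g]1=\Lambda g$, Theorem 1.2 may be read as a $T(1)$ theorem.

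Estimate (1.6) goes back to Calder\'on \cite{Ca}. In Lipschitz domains, estimates of the form (1.6)--(1.7) were proved by Kenig, Lin and Shen \cite{KLS} for the Laplacian, and by Shen \cite{S1} for symmetric systems with H\"older coefficients. Ter Elst and Ouhabaz \cite{EO1,EO2} obtained $L^p$ bounds for H\"older coefficients in $C^{1+\kappa}$ domains. The closest work is that of Hofmann and Zhang \cite{HZ}, who proved (1.6) and (1.7) when $A$ is $t$-independent and close in $L^\infty$ to a real symmetric $t$-independent matrix. The proofs in \cite{KLS,S1,HZ} rest on Dahlberg's bilinear estimate \cite{D}, which was extended to $t$-independent coefficients by Hofmann \cite{H} and Auscher \cite{A2}.

We keep the reduction to a bilinear estimate from \cite{KLS,S1,HZ}. However, the layer potentials of \cite{H,HZ} and the functional calculus of \cite{A2} rely on $t$-independence. In their place we use correctors and flux correctors, as in homogenization, built on the trees of a local $T(b)$ stopping time of the kind used in \cite{Ch,AHLMT}. Solutions are also glued along a corona decomposition, for a different purpose, in \cite{MT}. For the converse we prove a boundary Harnack principle for complex coefficients, by a perturbation scheme like the one Auscher \cite{A1} used for H\"older continuity. Our passage from (1.5) to $(R)_s$ adapts real variable arguments of \cite{KP,S2,DK}; see \cite{HKMP} for the $t$-independent case.

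\smallskip
\noindent{\bf Remark 1.} Known solvability results give the following instances of Theorem 1.2.
\begin{itemize}
\item[(a)] For the operators of \cite{HZ}, $(R)_2$ holds for $L$ and $L^\top$ (see \cite{AAAHK} and \cite[Remark 3]{HZ}). Thus (1.3) holds whenever $p>2-\delta$ and $r<2+\delta$, for some $\delta>0$. This includes both theorems of \cite{HZ}.
\item[(b)] If $A$ is real and $t$-independent, then $s(L),s(L^\top)>1$ by \cite{HKMP}, so (1.3) holds for $r$ and $p'$ near $1$. Nevertheless (1.6) can fail: by Section 5 it implies $(D)_2^L$, to which \cite{KKPT} gives a counterexample.
\item[(c)] If $A$ is real and satisfies the Dahlberg--Kenig--Pipher Carleson condition, then again $s(L),s(L^\top)>1$ by \cite{DHP,MPT}.
\end{itemize}
We do not know whether the smallness of $\im A$ can be removed from Theorem 1.2, and we do not treat $r<1$.

\smallskip
\noindent{\bf Remark 2.} The restriction to $\Lip$ is harmless. For finite exponents one uses density. For $q=\infty$, the form $\langle[\Lambda,g]f,h\rangle$ involves only the values of $g$ on the supports of $f$ and $h$. For $p=\infty$ we obtain $[\Lambda^\top,g]h\in L^1$, which defines $[\Lambda,g]$ on $L^\infty$ by transposition, as in \cite{HZ}.

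\smallskip
Section 2 collects notation and standard facts, and Section 3 contains the proof of Theorem 1.1. Section 4 is devoted to the boundary Harnack principle and the Dirichlet problem. Theorem 1.2 is proved in Section 5.

\section{Preliminaries}

Implicit constants depend only on $n$, $\gamma$, the exponents, and the constants in the hypotheses in force. Cubes $Q\subset\rn$ have sides parallel to the axes, center $x_Q$, side length $\ell(Q)$ and concentric dilates $\lambda Q$. We put $T(Q):=Q\times(0,\ell(Q))$. The uncentered maximal operator over cubes is $M$, and $\Lip(Q)$ consists of the functions in $\Lip$ supported in the interior of $Q$.

For a dyadic cube $Q$ of side $\ell$, set
\[
W_Q:=Q\times[\ell/2,\ell),\qquad W^*_Q:=2Q\times(\ell/4,2\ell),\qquad W^{**}_Q:=20Q\times(\ell/16,8\ell).
\]
We call $Q'$ a \emph{neighbor} of $Q$ if $W^*_{Q'}$ meets $W_Q^*$. In that case $\ell/4\le\ell(Q')\le4\ell$, $Q'\subset16Q$ and $W_{Q'}^*\subset W_Q^{**}$. For non-negative sequences indexed by dyadic cubes, define
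\[
\|a\|_{N^s}:=\big\|\sup_Qa_Q1_Q\big\|_s,\quad
\|a\|_{T^s}:=\Big\|\Big(\sum_Qa_Q^21_Q\Big)^{1/2}\Big\|_s\ \ (s<\infty),\quad
\|a\|^2_{T^\infty}:=\sup_{Q_0}\sum_{Q\subset Q_0}a_Q^2\frac{|Q|}{|Q_0|}.
\]
The $N^s$ and $T^s$ norms of a function $F$ on $\uhs$ are those of the sequence
\[
[F]_Q:=\Big(\fint_{W_Q^{**}}|F|^2\Big)^{1/2}.
\]
Other choices of Whitney boxes, such as $W_Q$, and the usual definitions by cones give equivalent norms.

\begin{lemma}
If $1\le e_1,e_2,e_3\le\infty$ and $\sum 1/e_i=1$, then
\[
\sum_Q|Q|\,a_Qb_Qc_Q\lesssim\|a\|_{T^{e_1}}\|b\|_{T^{e_2}}\|c\|_{N^{e_3}}.
\]
\end{lemma}

\begin{proof}
If $e_1,e_2<\infty$, use the Cauchy--Schwarz and H\"older inequalities. If just one of them is infinite, say $e_1$, use $T^1$--$T^\infty$ duality \cite{CMS} and $\|bc\|_{T^1}\le\|b\|_{T^{e_2}}\|c\|_{N^{e_3}}$. If both are infinite, this is Carleson's lemma.
\end{proof}

Fix a partition of unity $\{\eta_Q\}$ on $\uhs$ with $0\le\eta_Q\in C_0^\infty(W_Q^*)$ and $|\nabla\eta_Q|\lesssim1/\ell(Q)$. Put $\widetilde F:=\sum_Q\eta_Q\fint_{W_Q^*}F$. By Poincar\'e's inequality,
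\[
\sup_{W_Q^*}|\widetilde F|\lesssim[F]_Q,\qquad
\ell(Q)\sup_{W_Q^*}|\nabla\widetilde F|+\Big(\fint_{W_Q^*}|F-\widetilde F|^2\Big)^{1/2}\lesssim[t\nabla F]_Q. \tag{2.1}
\]

Fix also a radial $\varphi\in C_0^\infty(B(0,1))$ with integral $1$, and let $\psi(x):=x\varphi(x)$. With $\varphi_t=t^{-n}\varphi(\cdot/t)$, and likewise for $\psi_t$, we have $\int\psi=0$ and $\partial_t\varphi_t=-\dv_x\psi_t$. For $V(\cdot,t):=\varphi_t*g$, let $\nu_Q$ and $\nu_Q'$ be the suprema of $|\nabla V|$ and $t|\nabla^2V|$ over $W_Q^{**}$. The maximal theorem and Littlewood--Paley theory give
\[
\|\nu\|_{N^q}+\|\nu'\|_{T^q}\lesssim\|\nabla g\|_q,\qquad 1<q\le\infty. \tag{2.2}
\]
We shall also use the quantities
\[
o_Q(b):=\sup_{W_Q^*}\Big(|\psi_t*b|+t|\nabla_{x,t}(\varphi_t*b)|+\Big|\varphi_t*b-\fint_Qb\Big|\Big).
\]
The kernels appearing here have mean zero and are supported in $6Q$. Apart from the term $|Q|^{-1}1_Q$, they are smooth at scale $\ell(Q)$. The classical $L^2$ square function estimates therefore give
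\[
\|o(b)\|_{T^\infty}\lesssim\|b\|_\infty. \tag{2.3}
\]

Finally, for any $A$ satisfying (1.1), $(R)_s^L$ implies (1.5). Indeed, taking $\Phi=h(x)(1-t/\delta)_+$ in (1.2) and letting $\delta\to0$, we get
\[
|\langle\Lambda f,h\rangle|\lesssim\|\nabla u_f\|_{N^s}\|h\|_{s'}. \tag{2.4}
\]

\section{Proof of Theorem 1.1}

Let $f,g,h\in\Lip$. Let $u=u_f$, let $v$ be the $L^\top$-solution with data $h$, and let $V=\varphi_t*g$. Since $V$ and $(1+t)\nabla V$ are bounded, Hardy's inequality shows that $\nabla(Vu)$ and $\nabla(Vv)$ are in $L^2$. Hence, as in \cite{KLS,S1,HZ},
\[
\langle[\Lambda,g]f,h\rangle=\iint \big(A^\top\nabla v\cdot\nabla(Vu)- A\nabla u\cdot\nabla(Vv)\big)
=\iint A^\top\nabla v\cdot u\nabla V-\iint A\nabla u\cdot v\nabla V. \tag{3.1}
\]
The last two integrals converge absolutely. We estimate them by the following lemma.

\begin{lemma}
Assume (1.1) and $(R)_s^{L^\top}$ for some $1<s<\infty$. Let $Lu=0$ in $\uhs$, and let $\F\in W^{1,2}(\uhs,\mathbb C^{n+1})$ have compact support in $\uhs$. Then there is a sequence $\beta$ with $\|\beta\|_{T^\infty}\lesssim1$ such that
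\[
\Big|\iint A\nabla u\cdot\F\Big|\lesssim\sum_Q|Q|\,[t\nabla u]_Q\big([t\nabla\F]_Q+\beta_Q[\F]_Q\big).
\]
\end{lemma}

Let us first deduce the theorem. Take $\F=\vartheta_m(t)v\nabla V$, where $\vartheta_m=1$ on $[2^{-m},2^m]$, $\vartheta_m=0$ off $[2^{-m-1},2^{m+1}]$, and $|\vartheta_m|+t|\vartheta_m'|\lesssim1$. The term containing $\vartheta_m'$ involves a bounded number of dyadic generations, so it can be absorbed into $\beta$. Thus
\[
\Big|\iint A\nabla u\cdot\F\Big|\lesssim\sum_Q|Q|\,[t\nabla u]_Q\big([t\nabla v]_Q\,\nu_Q+\nu'_Q\,[v]_Q+\beta_Q\,\nu_Q[v]_Q\big).
\]
Apply Lemma 2.1 to the three terms with exponents $(p,r',q)$, $(p,q,r')$ and $(p,\infty,p')$. By (2.2), $(D)_p^L$ and $(D)_{r'}^{L^\top}$, the sum is at most $C\|f\|_p\|\nabla g\|_q\|h\|_{r'}$. Letting $m\to\infty$ bounds the last integral in (3.1). The other is bounded in the same way, with $(L,u,p)$ and $(L^\top,v,r')$ interchanged. By (2.4), $[\Lambda,g]f$ is a function, so (1.3) follows, also when $r=1$.

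\begin{proof}[Proof of Lemma 3.1]
Since $A\nabla u\cdot e_{n+1}=\dv(tA\nabla u)$, the last component of $\F$ is handled by one integration by parts. So let $\F=Fe_i$ with $i\le n$. Write $a_Q:=[t\nabla u]_Q$.

\smallskip
\noindent\emph{Step 1: two adjoint solutions.} Let $R$ be a dyadic cube of side $\ell$, and let $\phi:=(1-\operatorname{dist}(\cdot,R)/(\delta\ell))_+$ with $\delta$ small. As $\phi$ is real, ellipticity and the trace inequality give
\[
\re\langle\Lambda^\top\phi,\phi\rangle\gtrsim\|\phi\|^2_{\dot H^{1/2}}\gtrsim\int_R\int_{\{\phi=0\}}\frac{dy\,dx}{|x-y|^{n+1}}\gtrsim\ell^{n-1}\log(1/\delta).
\]
The layer $\Sigma=\{0<\phi<1\}$ contributes at most $C\|\nabla\phi\|_s|\Sigma|^{1/s'}\lesssim\ell^{n-1}$ to the left side, by (2.4). We may therefore fix $\delta$, independently of $R$, so that $\re\int_R\Lambda^\top\phi\ge\ell^{n-1}$.

Let $l_0:=\ell$ and $l_1:=(x-x_R)_i$. For $j=0,1$, let $w_j$ be the $L^\top$-solution with data $l_j\phi$, and set
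\[
b_j:=\Lambda^\top(l_j\phi),\qquad H(x):=\sum_{j=0,1}\Big(\sup_{Q\ni x}[\nabla w_j]_Q+Mb_j(x)\Big).
\]
By $(R)_s^{L^\top}$, (2.4) and the choice of $\delta$,
\[
\|H\|_s\lesssim|R|^{1/s},\qquad \re\fint_Rb_0\ge1. \tag{3.2}
\]

\noindent\emph{Step 2: the stopping time.} The \emph{stopping cubes} of $R$ are the maximal dyadic $Q\subset R$ for which
\[
\fint_{6Q}H>K\qquad\text{or}\qquad\re\fint_Qb_0<\frac12.
\]
For large $K$, $R$ itself is not one of them. By the maximal theorem, those of the first kind have total measure at most $CK^{-s}|R|$. Let $E_R$ be the part of $R$ outside all stopping cubes. Splitting $\int_Rb_0$ accordingly, and using (3.2) and H\"older's inequality, we find
\[
1\le\tfrac12+CK^{-s/s'}+C(|E_R|/|R|)^{1/s'}.
\]
Fix $K$ so large that this gives $|E_R|\gtrsim|R|$.

Choose $m$ so that $W_Q^*$ misses the support of $\widetilde F$ whenever $\ell(Q)>2^m$. From now on we consider only cubes of side at most $2^m$. The \emph{tops} are the dyadic cubes of side $2^m$, their stopping cubes, the stopping cubes of those, and so on. Each top has its own $w_j$, $b_j$ and $H$. The sets $E_R$ are disjoint, so
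\[
\sum_{\text{tops }R\subset Q_0}|R|\lesssim|Q_0|\qquad\text{for every cube }Q_0. \tag{3.3}
\]
Let $R(Q)$ be the smallest top containing $Q$. The functions attached to $R(Q)$ satisfy
\[
\fint_{6Q}H\lesssim1,\qquad\re\fint_Qb_0\ge\frac12. \tag{3.4}
\]

\noindent\emph{Step 3: the sequence $\beta$.} Call $Q$ a \emph{border cube} if the closure of $16Q$ meets $\partial R$ for some top $R$ with $\ell(R)\ge\ell(Q)/4$. Put $\beta_Q:=1$ for border cubes. For the other cubes put $\beta_Q:=o_Q(b_0)+o_Q(b_1)$, with the $b_j$ attached to $R(Q)$. By (3.4), $o_Q(b_j)\lesssim\beta_Q$ in both cases. We show that $\|\beta\|_{T^\infty}\lesssim1$. Fix a dyadic cube $Q_0$.

A border cube $Q\subset Q_0$ that comes from a top with $\ell(R)\ge\ell(Q_0)$ lies within $C\ell(Q)$ of $\partial Q_0$. The measures of such cubes add up to at most $C|Q_0|$. A smaller top that produces a border cube in $Q_0$ lies in $20Q_0$, and the measures of the border cubes it produces add up to at most $C|R|$. By (3.3), the border cubes contribute $O(|Q_0|)$.

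Suppose that $Q$ is not a border cube, and let $R=R(Q)$. Every top of side at least $\ell(Q)/4$ either contains $16Q$ or misses it. Consequently
\[
R(Q')=R(Q)\quad\text{for all neighbors $Q'$ of $Q$}. \tag{3.5}
\]
For the same reason $16Q\subset R$, and every stopping cube $R'$ of $R$ that meets $16Q$ has $\ell(R')<\ell(Q)/4$. Let $b_j^\flat$ equal $b_j$ on $E_R$, the mean of $b_j$ on each $R'$, and zero off $R$. By (3.4), $b_j^\flat$ is bounded and $\int_{R'}|b_j|\lesssim|R'|$. Since $b_j-b_j^\flat$ has mean zero on each $R'$,
\[
o_Q(b_j)\le o_Q(b_j^\flat)+C\delta_Q,\qquad\delta_Q:=\sum_{R'\subset7Q}\frac{\ell(R')\,|R'|}{\ell(Q)\,|Q|}\lesssim1.
\]
Now sum over the non-border cubes $Q\subset Q_0$ with $R(Q)=R$. Changing the order of summation gives $\sum\delta_Q|Q|\lesssim|Q_0\cap R|$. With (2.3), this yields $\sum\beta_Q^2|Q|\lesssim|Q_0\cap R|$. At most one of the tops involved is not contained in $Q_0$, so (3.3) completes the proof that $\|\beta\|_{T^\infty}\lesssim1$.

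\smallskip
\noindent\emph{Step 4: correctors.} We claim that for each top $R$ there are a locally integrable vector field $\Theta_R$ and function $Y_R$ on $\uhs$ such that
\[
A\nabla u\cdot e_i=\dv\Theta_R+Y_R, \tag{3.6}
\]
\[
\fint_{W_Q^*}|\Theta_R|\lesssim a_Q,\qquad\ell(Q)\fint_{W_Q^*}|Y_R|\lesssim\beta_Qa_Q\qquad\text{whenever }R(Q)=R. \tag{3.7}
\]
For $j=0,1$ define
\[
\chi_j:=l_j-w_j,\qquad B_j:=A^\top\nabla w_j,\qquad B_j^\circ:=-(\psi_t*b_j,\ \varphi_t*b_j).
\]
Both $B_j$ and $B_j^\circ$ satisfy $\iint_{\uhs} B\cdot\nabla\Phi=\int b_j\Phi(\cdot,0)$ for $\Phi\in C_0^\infty(\mathbb R^{n+1})$. So their difference, extended by zero, is divergence free in $\mathbb R^{n+1}$. If $\parallel$ denotes the first $n$ components, it follows that
\[
B_j-B_j^\circ=(\partial_t\Psi_j,\,-\dv_x\Psi_j),\qquad\text{where }\ \Psi_j(x,t):=\int_0^t(B_j-B_j^\circ)_\parallel(x,\tau)\,d\tau.
\]
Write
\[
A\nabla u\cdot\nabla l_j=A\nabla u\cdot\nabla\chi_j+B_j\cdot\nabla(u-\widetilde u)+(B_j-B_j^\circ)\cdot\nabla\widetilde u+B_j^\circ\cdot\nabla\widetilde u.
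\]
As $A\nabla u$ and $B_j$ are divergence free and $\widetilde u$ is smooth, the first three terms are divergences. Precisely,
\[
A\nabla u\cdot\nabla l_j=\dv\Theta_j+B_j^\circ\cdot\nabla\widetilde u,\qquad
\Theta_j:=\chi_jA\nabla u+(u-\widetilde u)B_j+(-\Psi_j\,\partial_t\widetilde u,\ \Psi_j\cdot\nabla_x\widetilde u). \tag{3.8}
\]

Let $R(Q)=R$. By (3.4), $[B_j]_Q\lesssim1$. The trace of $\chi_j$ vanishes on $R$. Hence, for a.e.\ $x\in Q$, telescoping the means of $\chi_j$ over the boxes $W^*_{Q'}$ with $x\in Q'\subset Q$ gives $[\chi_j]_Q\lesssim\ell(Q)(1+H(x))$. Averaging in $x$, we get $[\chi_j]_Q\lesssim\ell(Q)$. Also,
\[
\fint_{W_Q^*}|\Psi_j|\lesssim\frac1{|Q|}\iint_{T(2Q)}(|B_j|+|B_j^\circ|)\lesssim\ell(Q)\fint_{6Q}H\lesssim\ell(Q).
\]
These bounds and (2.1) show that $\fint_{W_Q^*}|\Theta_j|\lesssim a_Q$.

The horizontal part of $B_1^\circ$ is $O(\beta_Q)$ on $W_Q^*$, but its vertical part is merely bounded. We use $w_0$ to cancel it. Let $\kappa:\mathbb C\to\mathbb C$ be smooth and bounded, with bounded gradient, and with $\kappa(z)=1/z$ for $|z|\ge1/4$. Put $\lambda:=(\varphi_t*b_1)\,\kappa(\varphi_t*b_0)$. Multiply (3.8) for $j=0$, whose left side is zero, by $\lambda$, and subtract the result from (3.8) for $j=1$. This gives (3.6) with
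\[
\Theta_R:=\Theta_1-\lambda\Theta_0,\qquad Y_R:=\Theta_0\cdot\nabla\lambda+(B_1^\circ-\lambda B_0^\circ)\cdot\nabla\widetilde u.
\]
On $W_Q^*$ we have $|\lambda|\lesssim1$ and $\ell(Q)|\nabla\lambda|\lesssim\beta_Q$, and the horizontal part of $B_1^\circ-\lambda B_0^\circ$ is $O(\beta_Q)$. Its vertical part is bounded, and vanishes unless $|\varphi_t*b_0|<1/4$. In that event $o_Q(b_0)\ge1/4$ by (3.4), so the vertical part is also $O(\beta_Q)$. This proves (3.7).

\smallskip
\noindent\emph{Step 5: summation.} By (2.1), replacing $F$ by $\widetilde F$ produces an error of at most $C\sum|Q|a_Q[t\nabla F]_Q$. Testing (3.6) for $R(Q)$ against $\eta_Q\widetilde F$ and summing, we obtain
\[
\iint (A\nabla u\cdot e_i)\widetilde F=\sum_Q\iint\eta_Q\big(Y_{R(Q)}\widetilde F-\Theta_{R(Q)}\cdot\nabla\widetilde F\big)-\iint\widetilde F\sum_Q\Theta_{R(Q)}\cdot\nabla\eta_Q.
\]
The first sum obeys the required bound, by (3.7) and (2.1). Since $\sum\nabla\eta_Q=0$, (3.5) shows that the last integrand vanishes on $W_Q^*$ for every non-border cube $Q$. At all other points only border cubes contribute. So the last integral is at most $C\sum_{Q\text{ border}}|Q|a_Q[F]_Q$. This proves the lemma, and with it Theorem 1.1.
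\end{proof}

\section{A complex boundary Harnack principle, and the Dirichlet problem}

Let $\epsilon:=\|\im A\|_\infty$ and $L_0:=-\dv((\re A)\nabla)$. For a cube $Q$, let $\Z(Q)$ be the space of solutions $z\in W^{1,2}(T(Q))$ of $Lz=0$ with zero trace on $Q$. Define $\Z_0(Q)$ in the same way for $L_0$. Put
\[
\|z\|_Q:=\Big(\fint_{T(Q)}|\nabla z|^2\Big)^{1/2}.
\]
The conormal derivative $\partial z$ of $z\in\Z(Q)$ is the distribution in $Q$ defined as in (1.2). It satisfies
\[
|\langle\partial z,h\rangle|\lesssim|Q|\,\|z\|_Q\big(\|h\|_\infty+\ell(Q)\|\nabla h\|_\infty\big),\qquad h\in\Lip(Q). \tag{4.1}
\]
Fix smooth functions $\phi_Q$ with $1_{\frac14Q}\le\phi_Q\le1_{\frac12Q}$ and $|\nabla\phi_Q|\lesssim1/\ell(Q)$, and let $\widehat Q:=Q+8\ell(Q)e_1$. For cubes $P\subset Q$ we always write $\tau:=\ell(P)/\ell(Q)$.

We recall some classical facts about the real operator $L_0$; see \cite{CFMS,JK}, and \cite{KKPT} for non-symmetric matrices. There is a positive $L_0$-solution $G_0$ in $\uhs$ that vanishes on $\rn$, the Green function with pole at infinity. If $X_Q$ is the center of $T(Q)$ and $\partial_0$ is the conormal derivative for $L_0$, then for some $\alpha_0>0$,
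\[
\|G_0\|_Q\approx\frac{G_0(X_Q)}{\ell(Q)}\approx\frac{|\langle\partial_0G_0,\phi_Q\rangle|}{|Q|},\qquad
\tau^C\lesssim\frac{\|G_0\|_P}{\|G_0\|_Q}\lesssim\tau^{\alpha_0-1}\quad(P\subset Q). \tag{4.2}
\]
By the comparison principle, a positive $L_0$-solution $z$ in $\uhs$ that vanishes on $2Q$ satisfies $z/G_0\approx z(X_Q)/G_0(X_Q)$ in $T(Q)$. Finally, the H\"older continuity of quotients of solutions, together with Caccioppoli's inequality, gives
\[
\inf_{c\in\mathbb C}\frac{\|z-cG_0\|_P}{\|G_0\|_P}\lesssim\tau^{\alpha_0}\frac{\|z\|_Q}{\|G_0\|_Q},\qquad z\in\Z_0(Q),\ P\subset\tfrac12Q. \tag{4.3}
\]

\begin{lemma}
There are $\epsilon_0>0$ and $\alpha\in(0,1)$, depending only on $n$ and $\gamma$, with the following property. If $\epsilon\le\epsilon_0$, there is a non-zero function $G$, belonging to $\Z(Q)$ for every $Q$, such that $\Gamma_Q:=\|G\|_Q$ and $\omega:=\partial G$ satisfy:
\begin{itemize}
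\item[(i)] $|\langle\omega,\phi_Q\rangle|\approx|Q|\Gamma_Q$, and $\tau^C\lesssim\Gamma_P/\Gamma_Q\lesssim\tau^{\alpha-1}$ for $P\subset Q$.
\item[(ii)] For each $z\in\Z(Q)$ there is a function $\zeta$ on $\frac12Q$ such that
\[
\|z-\zeta(x)G\|_P\lesssim\tau^\alpha\,\Gamma_P\,\|z\|_Q/\Gamma_Q\qquad\text{for }x\in P\cap\tfrac12Q,\ P\subset Q,
\]
and $\|\zeta\|_\infty+\ell(Q)^\alpha\|\zeta\|_{\dot C^\alpha}\lesssim\|z\|_Q/\Gamma_Q$.
\item[(iii)] For the solution $z\in\Z(8Q)$ with data $\phi_{\widehat Q}$, we have $|\zeta|\approx(\ell(Q)\Gamma_Q)^{-1}$ on $2Q$.
\end{itemize}
\end{lemma}

Letting $P$ shrink to $x$ in (ii), we see that $\zeta(x)$ does not depend on $Q$.

\begin{proof}
For $z\in\Z(Q)$, set $m_Q:=\|z\|_Q/\|G_0\|_Q$ and $e_Q:=\inf_c\|z-cG_0\|_Q/\|G_0\|_Q$. The $L_0$-solution $z_0$ with $z-z_0\in W_0^{1,2}(T(Q))$ satisfies $\|z-z_0\|_Q\le C\epsilon\|z\|_Q$. Applying (4.3) to $z_0-cG_0$, we get
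\[
e_P\le C\tau^{\alpha_0}e_Q+C_\tau\epsilon\,m_Q\qquad(P\subset\tfrac12Q). \tag{4.4}
\]
By (4.2) and the triangle inequality, we also have
\[
e_P+|m_P-m_Q|\le C_\tau e_Q\qquad(P\subset Q). \tag{4.5}
\]
Fix $\tau_0\le1/4$ with $C\tau_0^{\alpha_0}\le1/4$, and fix $C_1\ge\max(C,4C_{\tau_0})$. Suppose that $\epsilon$ is small, $e_Q\le C_1\epsilon m_Q$, $P\subset\frac12Q$ and $\tau=\tau_0$. Then (4.5) and (4.4) give
\[
m_P\ge m_Q/2,\qquad e_P\le C_1\epsilon\,m_P.
\]

Let $Q_j:=\tau_0^{-j}Q_0$, with $Q_0$ a unit cube, and let $G^{(j)}\in\Z(Q_j)$ agree with $G_0$ on $\partial T(Q_j)$. This solution satisfies $e\le C_1\epsilon m$ on $Q_j$. By iteration, it does so on any given cube whose side is a power of $\tau_0$, once $j$ is large. Moreover $m_{Q_i}\le2^im_{Q_0}$ for $0\le i\le j$. By Caccioppoli's inequality and compactness, a subsequence of $G^{(j)}/\|G^{(j)}\|_{Q_0}$ converges in every $W^{1,2}(T(Q))$. Call the limit $G$. Using (4.5) for cubes of intermediate size, we find for every $Q$ a constant $c_Q$ with
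\[
\|G-c_QG_0\|_Q\le C\epsilon\,\Gamma_Q. \tag{4.6}
\]
It follows that $\langle\omega,\phi_Q\rangle=c_Q\langle\partial_0G_0,\phi_Q\rangle+O(\epsilon|Q|\Gamma_Q)$, and that
\[
\Gamma_P/\Gamma_Q=(1+O(C_\tau\epsilon))\,\|G_0\|_P/\|G_0\|_Q\qquad(P\subset Q). \tag{4.7}
\]
With (4.2), this gives the first part of (i). For a fixed small $\tau$ and small $\epsilon$, it also gives $\tau^{C+1}\le\Gamma_P/\Gamma_Q\le\tau^{\alpha_0/2-1}$. Iteration yields the second part.

By (4.4), (4.7), and (4.6) applied on $P$, every $z\in\Z(Q)$ satisfies
\[
\inf_c\|z-cG\|_P/\Gamma_P\le(C\tau^{\alpha_0}+C_\tau\epsilon)\,\|z\|_Q/\Gamma_Q\qquad(P\subset\tfrac12Q).
\]
Fix $\tau=\tau_1\le1/4$, and then $\epsilon_0$, so that the factor is at most $1/2$. Since $z-cG$ is again an $L$-solution, this estimate can be iterated. For $x\in\frac12Q$, let $P_i$ have center $x$ and side $\tau_1^i\ell(Q)$, $i\ge1$. We obtain constants $c_i$ with
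\[
\|z-c_iG\|_{P_i}/\Gamma_{P_i}+|c_{i+1}-c_i|\lesssim2^{-i}\|z\|_Q/\Gamma_Q.
\]
Then $\zeta(x):=\lim c_i$ satisfies the first estimate in (ii) and the $L^\infty$ bound, for small $\alpha$. Using that estimate at two points of the same cube $P$ gives the H\"older bound.

For (iii), the upper bound follows from (ii) and the energy estimate $\|z\|_{8Q}\lesssim1/\ell(Q)$. Let $z_0$ now be the $L_0$-solution with data $\phi_{\widehat Q}$. It is positive, $z_0(X_Q)\approx1$, and $\|z-z_0\|_{8Q}\lesssim\epsilon/\ell(Q)$. Let $P$ have center $x\in2Q$ and side $\tau\ell(Q)$. The comparison principle, Poincar\'e's inequality and (4.2) give $\ell(Q)\|z_0\|_P\gtrsim\|G_0\|_P/\|G_0\|_Q$. If $\epsilon$ is small in terms of $\tau$, then (4.7) gives
\[
\ell(Q)\|z\|_P\ge c\,\Gamma_P/\Gamma_Q
\]
with $c>0$ independent of $\tau$. On the other hand, $\ell(Q)\|z-\zeta(x)G\|_P\le C\tau^\alpha\Gamma_P/\Gamma_Q$ by (ii). Fix $\tau$ with $C\tau^\alpha\le c/2$, and decrease $\epsilon_0$ accordingly.
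\end{proof}

From now on $\epsilon\le\epsilon_0$, so that Lemma 4.1 applies to both $L$ and $L^\top$. The symbols $G$, $\Gamma_Q$ and $\omega$ refer to $L$.

\begin{lemma}
Let $Y$ be supported in $T(Q)$, with $\fint_{T(Q)}|Y|^2\le1$, and let $z$ be the finite energy solution of $Lz=-\dv Y$ with zero trace. Put $U_0:=T(Q)$ and $U_j:=T(2^jQ)\setminus T(2^{j-1}Q)$. Then
\[
\Big(\fint_{U_j}|\nabla z|^2\Big)^{1/2}\lesssim2^{-j(n+\alpha)},\qquad j\ge0.
\]
The same bound holds for $u_a$, if $a$ is supported in $Q$ and $\|\nabla a\|_\infty\le1$.
\end{lemma}

\begin{proof}
For $j\le1$ this is the energy estimate. For $j\ge2$, let $Y'$ be supported in $U_j$ with $\fint_{U_j}|Y'|^2\le1$, and solve $L^\top z'=-\dv Y'$ with zero trace. Then $\|z'\|_{2^{j-1}Q}\lesssim1$, so Lemma 4.1(i), (ii) for $L^\top$ give $\|z'\|_Q\lesssim2^{j(1-\alpha)}$. Hence
\[
\Big|\iint Y'\cdot\nabla z\Big|=\Big|\iint Y\cdot\nabla z'\Big|\lesssim2^{j(1-\alpha)}|T(Q)|\approx2^{-j(n+\alpha)}|U_j|.
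\]
For the last assertion, $u_a=\Phi-z$, where $\Phi=a(x)(1-t/\ell(Q))_+$ and $Y=A\nabla\Phi$.
\end{proof}

So far $\omega$ is only a distribution. The next lemma gives a condition under which it serves as an elliptic measure.

\begin{lemma}
Suppose that for every cube $Q$,
\[
|\langle\Lambda\phi_{\widehat Q},h\rangle|\lesssim\ell(Q)^{n-1}\|h\|_\infty,\qquad h\in\Lip(Q). \tag{4.8}
\]
Then $\omega$ is a locally finite complex measure and $|\omega|(Q)\approx|Q|\Gamma_Q$. In particular, $|\omega|$ is doubling. For $z\in\Z(Q)$ we have $\partial z=\zeta\omega$ in $\frac12Q$. Consequently, as measures,
\[
|\partial z|\lesssim|Q|\,\|z\|_Q\frac{|\omega|}{|\omega|(Q)}\ \text{ in }\tfrac12Q,\qquad
|\Lambda\phi_{\widehat Q}|\approx\ell(Q)^{n-1}\frac{|\omega|}{|\omega|(Q)}\ \text{ in }2Q. \tag{4.9}
\]
\end{lemma}

\begin{proof}
Divide $Q$ into congruent cubes $P$ of side $\tau\ell(Q)$. For small $\tau$, Lemma 4.1 and (4.1) give
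\[
|\langle\Lambda\phi_{\widehat Q},\phi_P\rangle|\ge(c-C\tau^\alpha)\frac{|P|\Gamma_P}{\ell(Q)\Gamma_Q}\gtrsim\frac{|P|\Gamma_P}{\ell(Q)\Gamma_Q}.
\]
Apply (4.8) to a suitable combination of the $\phi_P$ with unimodular coefficients. We obtain $\sum_P|P|\Gamma_P\lesssim|Q|\Gamma_Q$, uniformly in $\tau$.

Given $h\in\Lip(Q)$, split it by a smooth partition of unity $\{\pi_P\}$ adapted to the cubes $2P$. Using (4.1) on each piece and letting $\tau\to0$, we get $|\langle\omega,h\rangle|\lesssim|Q|\Gamma_Q\|h\|_\infty$. The reverse bound for $|\omega|(Q)$ follows from Lemma 4.1(i). In the same way, for $h\in\Lip(\frac12Q)$, Lemma 4.1(ii) gives
\[
\langle\partial z,h\rangle=\sum_P\zeta(x_P)\langle\omega,\pi_Ph\rangle+O_{z,h}(\tau^\alpha)\longrightarrow\int h\zeta\,d\omega.
\]
Now (4.9) follows from Lemma 4.1(ii), (iii).
\end{proof}

We write $\omega\in RH_s$ if $d|\omega|=k\,dx$ and $(\fint_Qk^s)^{1/s}\lesssim\fint_Qk$ for all cubes. Let $M_\omega$ be the uncentered maximal operator for $|\omega|$. By direct computation, $\omega\in RH_s$ is equivalent to each of the Muckenhoupt conditions
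\[
1/k\in A_{s'}(d|\omega|),\qquad k^{s-1}\in A_s(d|\omega|). \tag{4.10}
\]

\begin{lemma}
Suppose that (4.8) holds and $\omega\in RH_s$, with $1<s<\infty$. Then $(D)^{L^\top}_e$ holds for $s'\le e\le\infty$.
\end{lemma}

\begin{proof}
Let $v$ be the $L^\top$-solution with data $h\in\Lip$. Let $Q$ be dyadic with side $\ell$. Let $\rho$ be supported in $40Q\times(\ell/32,16\ell)$, with $\|\rho\|_2\le|W_Q|^{-1/2}$, and solve $Lz=\rho$ with zero trace. We have $\rho=-\dv Y$ for $Y=e_{n+1}\int_t^\infty\rho$, and a multiple $c|Q|Y$ satisfies the hypothesis of Lemma 4.2 on $T(40Q)$.

For $y\in\rn$, put $d=\ell+|y-x_Q|$. If $P$ has center $y$ and side $cd$, with $c$ small, then $z\in\Z(P)$ and $\|z\|_P\lesssim|Q|^{-1}(\ell/d)^{n+\alpha}$. By Lemmas 4.1 and 4.3, $\partial z=-\theta\omega$ on $\rn$, where
\[
|\theta(y)|+\Big(\frac d{|y-y'|}\Big)^\alpha|\theta(y)-\theta(y')|\lesssim\frac{(\ell/d)^\alpha}{|\omega|(B(x_Q,d))},\qquad0<|y-y'|\le d/2. \tag{4.11}
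\]
For compactly supported Lipschitz $\Phi$ on $\mathbb R^{n+1}$,
\[
\iint A\nabla z\cdot\nabla\Phi=\iint\rho\Phi-\int\Phi(\cdot,0)\theta\,d\omega.
\]
By density, this extends to all $\Phi$ of finite energy with trace in $\Lip$. For $\Phi=v$ the left side vanishes. If $\Phi$ is a cutoff equal to $1$ on $T(2^jQ)$ and $0$ off $T(2^{j+1}Q)$, the left side is $O(2^{-j\alpha})$ by Lemma 4.2. Hence
\[
\iint\rho v=\int h\theta\,d\omega,\qquad\iint\rho=\int\theta\,d\omega. \tag{4.12}
\]
Taking the supremum over $\rho$ gives $[v]_Q\lesssim\inf_QM_\omega h$. By (4.10), $\|v\|_{N^e}\lesssim\|h\|_e$ for $s'\le e\le\infty$.

By Caccioppoli's inequality, $[t\nabla v]_Q\lesssim|\iint\rho v|$ for some $\rho$ as above with mean zero. Thus
\[
[t\nabla v]_Q\lesssim\Big|\int h\theta_Q\,d\omega\Big|,
\]
where $\theta_Q$ satisfies (4.11) and $\int\theta_Q\,d\omega=0$. We freeze these kernels and run the $T(b)$ argument for square functions (cf.\ \cite{Se}). Write $(F_1,F_2):=\int F_1F_2\,d|\omega|$, and set
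\[
b:=\frac{d\omega}{d|\omega|},\qquad p_Q:=\frac{\phi_Q}{(\phi_Q,1)},\qquad c_Q:=(\theta_Q,1),\qquad\theta_Q^0:=\theta_Q-c_Qp_Q.
\]
The $\theta_Q^0$ satisfy (4.11) and have mean zero for the doubling measure $|\omega|$. Standard almost orthogonality gives
\[
\sum_Q|\omega|(Q)\,|(F,\theta_Q^0)|^2\lesssim\|F\|^2_{L^2(|\omega|)}, \tag{4.13}
\]
together with the corresponding Carleson estimate for bounded $F$. Now $(b,\theta_Q)=0$, while $|(b,p_Q)|\gtrsim1$ by Lemmas 4.1(i) and 4.3. Hence $|c_Q|\lesssim|(b,\theta_Q^0)|$, and $|c_Q|^2|\omega|(Q)$ is a Carleson sequence for $|\omega|$. By Carleson's lemma, (4.13) also holds with $\theta_Q$ in place of $\theta_Q^0$.

So $F\mapsto\big(\phi_{4Q}(x)(F,\theta_Q)\big)_Q$ is bounded from $L^2(|\omega|)$ to $L^2(|\omega|;\ell^2)$. By (4.11) and the reverse doubling of $|\omega|$, its kernel satisfies the standard Calder\'on--Zygmund estimates on the space of homogeneous type $(\rn,|\omega|)$. It is therefore bounded on $L^e(w\,d|\omega|)$ for $w\in A_e(d|\omega|)$. Taking $w=1/k$ and $F=hb$, we get $\|t\nabla v\|_{T^e}\lesssim\|h\|_e$ for $s'\le e<\infty$.

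For $e=\infty$, fix a dyadic cube $Q_0$. The contribution of $hb1_{3Q_0}$ is controlled by the bound for the exponent $\max(s',2)$ and H\"older's inequality. By (4.11), the rest contributes at most $C(\ell(Q)/\ell(Q_0))^\alpha\|h\|_\infty$ for each $Q\subset Q_0$. This gives the Carleson estimate.
\end{proof}

\section{Proof of Theorem 1.2}

The proof passes through the testing condition
\[
|\langle\Lambda g,h\rangle|\lesssim|Q|\,\|\nabla g\|_\infty\|h\|_\infty\qquad\text{for all cubes $Q$ and all }g,h\in\Lip(Q). \tag{5.1}
\]
Applied on $20Q$, it implies (4.8), so that $\omega$ is a measure.

\medskip
\noindent{\bf Part 1: from the testing condition to the Regularity problem.}

\begin{lemma}
If (5.1) holds and $\omega\in RH_s$, with $1<s<\infty$, then $(R)_s^L$ holds.
\end{lemma}

\begin{proof}
By Gehring's lemma, $\omega\in RH_\sigma$ for some $\sigma>s$. Fix $1<s_0<s$.

\smallskip
\noindent\emph{Step 1.} We show that if $g\in\Lip$ is supported in a cube $Q$, then $\Lambda g$ is a finite measure and
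\[
|\Lambda g|(\rn)+\frac1{\ell(Q)}\iint_{T(Q)}|\nabla u_g|\lesssim|Q|\Big(\fint_Q|\nabla g|^{s_0}\Big)^{1/s_0}. \tag{5.2}
\]
First let $a$ be supported in a cube $P\subset3Q$, with $\|\nabla a\|_\infty\le1$. Then $|\Lambda a|(3P)\lesssim|P|$ by (5.1). By Lemma 4.2 and (4.9), $|\Lambda a|(2^{j+1}P\setminus2^jP)\lesssim2^{-j\alpha}|P|$ for $j\ge1$. Lemma 4.2 also gives $\iint_{T(Q)}|\nabla u_a|\lesssim\ell(Q)|P|$. So the left side of (5.2), for $a$, is $O(|P|)$.

We reduce to this case by the usual atomic decomposition. Let $O_j:=\{M\nabla g>2^j\}$, and choose $j_0$ with $2^{j_0}\approx\fint_Q|\nabla g|$ and $O_{j_0}\subset2Q$. The function $g$ is $C2^j$-Lipschitz off $O_j$; let $g_j$ be a $C2^j$-Lipschitz extension of this restriction. Then
\[
g=g_{j_0}+\sum_{j\ge j_0}(g_{j+1}-g_j),
\]
where the sum is finite. The difference $g_{j+1}-g_j$ vanishes off $O_j$. A Whitney partition of unity for $O_j$ splits it into $C2^j$-Lipschitz pieces, supported in boundedly overlapping cubes inside $O_j$, with convergence in $W^{1,2}(\rn)$. Hence the left side of (5.2) is at most a constant times
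\[
2^{j_0}|Q|+\sum_{j\ge j_0}2^j|O_j|\lesssim\int_{2Q}M\nabla g,
\]
and (5.2) follows.

\smallskip
\noindent\emph{Step 2.} Fix $f\in\Lip$, and put
\[
u:=u_f,\qquad\mu:=\Lambda f,\qquad F:=\big(M|\nabla f|^{s_0}\big)^{1/s_0},\qquad E:=k\,M_\omega(F/k).
\]
Then $F\le E$ a.e., and $\|E\|_s\lesssim\|F\|_s\lesssim\|\nabla f\|_s$ by (4.10). Fix a dyadic cube $Q$, and let
\[
d_Q:=\frac{|\mu|(Q)}{|Q|}+\fint_QE,\qquad m:=\inf_QM_\omega(F/k).
\]
By Lemma 4.3, $m\Gamma_Q\lesssim\fint_QE$. For $j\ge0$, define
\[
c_j:=\fint_{2^{j+4}Q}f,\qquad f_j:=(f-c_j)\phi_{2^{j+5}Q},\qquad u_j:=u_{f_j}+c_j.
\]
The trace of $u_j$ equals $f$ on $2^{j+3}Q$, so $z_j:=u_{j+1}-u_j\in\Z(2^{j+3}Q)$. By (5.2) and Poincar\'e's inequality,
\[
\frac{|\Lambda f_j|(\rn)}{|2^jQ|}+\fint_{T(2^{j+4}Q)}|\nabla u_j|\lesssim\inf_{2^jQ}F. \tag{5.3}
\]
Recall the weak reverse H\"older inequality that follows from Caccioppoli's inequality: the $L^2$ mean of the gradient of a solution over a box is controlled by its $L^1$ mean over a larger box. It holds in the interior, and at the boundary where the trace vanishes. It gives
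\[
\frac{\|z_j\|_{2^{j+2}Q}}{\Gamma_{2^{j+2}Q}}\lesssim\frac{|2^jQ|\inf_{2^jQ}F}{|\omega|(2^jQ)}\le\frac1{|\omega|(2^jQ)}\int_{2^jQ}\frac Fk\,d|\omega|\le m.
\]
By Lemma 4.1(ii), $\inf_c\|z_j-cG\|_{2Q}\lesssim2^{-j\alpha}m\Gamma_Q$.

For large $j$, the solution $u-u_j$ has data $c_j(\phi_{2^{j+5}Q}-1)$. The energy estimate and Lemma 4.1 then give $\|u-u_j\|_{2Q}\lesssim2^{-j\alpha}|c_j|/\ell(Q)\to0$. So we may sum over $j$. For $z:=u-u_0\in\Z(8Q)$, we find a constant $c$ with
\[
\|z-cG\|_{2Q}\lesssim m\Gamma_Q.
\]
The constant $c$ is detected by the conormal derivative $\partial z=\mu-\Lambda f_0$. Indeed, by Lemma 4.1(i), (4.1) and (5.3),
\[
|c|\,\Gamma_Q\lesssim|Q|^{-1}|\langle\partial z,\phi_Q\rangle|+m\Gamma_Q\lesssim d_Q.
\]
Thus $\|z\|_{2Q}\lesssim d_Q$. Combining this with (5.3) and the interior reverse H\"older inequality for $u_0$, we get
\[
\Big(\fint_{W_Q}|\nabla u|^2\Big)^{1/2}\lesssim d_Q. \tag{5.4}
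\]
Combining it with (4.9) and (5.3), we get
\[
|\mu|\le|\Lambda f_0|+Cd_Q\,\frac{k\,dx}{\fint_Qk}\quad\text{on }Q,\qquad|\Lambda f_0|(\rn)\lesssim\int_QE. \tag{5.5}
\]

\noindent\emph{Step 3.} Let $M^d\mu$ be the dyadic maximal function of $|\mu|$. For $\lambda>0$, the set $\{M^d\mu>\lambda\}$ is the union of the maximal dyadic cubes $Q$ with $|\mu|(Q)>\lambda|Q|$, and these satisfy $|\mu|(Q)\le2^n\lambda|Q|$. Let $K>1>\delta>0$, and suppose that such a cube contains a point where $ME\le\delta\lambda$. Then $d_Q\lesssim\lambda$. At points of $Q$ where $M^d\mu>K\lambda$, only subcubes of $Q$ matter. Apply the weak $(1,1)$ inequality to the first term in (5.5), and the $L^\sigma$ inequality to the second. Summing over $Q$, we obtain
\[
|\{M^d\mu>K\lambda,\ ME\le\delta\lambda\}|\le C(\delta K^{-1}+K^{-\sigma})\,|\{M^d\mu>\lambda\}|.
\]
Choose $K$, and then $\delta$, so that the factor on the right is at most $K^{-s}/2$. Since $\mu$ is finite and $s>1$, the integral $\int_0^N\lambda^{s-1}|\{M^d\mu>\lambda\}|\,d\lambda$ is finite for each $N$. The usual absorption therefore gives $\|M^d\mu\|_s\lesssim\|ME\|_s$. By (5.4),
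\[
\|\nabla u\|_{N^s}\lesssim\|M^d\mu\|_s+\|ME\|_s\lesssim\|\nabla f\|_s.\qedhere
\]
\end{proof}

\noindent{\bf Part 2: from the commutator estimate to the testing condition.}

\begin{lemma}
Let the exponents satisfy (1.4), and suppose that
\[
|\langle[\Lambda,g]f,h\rangle|\lesssim\|\nabla g\|_q\|f\|_p\|h\|_{r'},\qquad f,g,h\in\Lip. \tag{5.6}
\]
Then (5.1) holds, and $\omega\in RH_s$ for some $s>r$.
\end{lemma}

\begin{proof}
For $g=\ell(Q)\phi_{4\widehat Q}$, we have $[\Lambda,g]\phi_{\widehat Q}=\ell(Q)\Lambda\phi_{\widehat Q}$ in $Q$. Hence
\[
|\langle\Lambda\phi_{\widehat Q},h\rangle|\lesssim\ell(Q)^{-1}|Q|^{1/r}\|h\|_{r'},\qquad h\in\Lip(Q). \tag{5.7}
\]
This implies (4.8). If $r>1$, then (5.7) and (4.9) show that $\omega\in RH_r$, and Gehring's lemma improves the exponent.

Next let $g\in\Lip(Q)$ and $\chi:=\phi_{8Q}$. Then $u_\chi-1\in\Z(2Q)$ and $\|u_\chi\|_{2Q}\lesssim1/\ell(Q)$, so $|\Lambda\chi|(Q)\lesssim\ell(Q)^{n-1}$ by (4.9). Since $\Lambda g=[\Lambda,g]\chi+g\Lambda\chi$, we conclude that $\Lambda g$ is a measure in the open cube $Q$, with
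\[
|\Lambda g|(Q)\lesssim|Q|^{1/q'}\|\nabla g\|_q+\ell(Q)^{n-1}\|g\|_\infty. \tag{5.8}
\]
This proves (5.1).

It remains to find a reverse H\"older exponent when $r=1$. In that case $1<q<\infty$. We use nested covers, as in \cite{KKPT}, together with random signs. Let $D/2$ be an upper bound for the ratio of the $|\omega|$-measures of a cube and any of its dyadic children. Let $Q_0$ be a cube, let $m\ge1$, and let $O\subset Q_0$ be open, with $|\omega|(O)<D^{-m}|\omega|(Q_0)$. We claim that
\[
|O|\lesssim m^{-1/2}|Q_0|. \tag{5.9}
\]

For $0\le j\le m$, let $\mathcal S_j$ consist of the maximal dyadic subcubes $Q$ of $Q_0$ with $|\omega|(O\cap Q)\ge D^{-j}|\omega|(Q)$, and let $O_j$ be their union. These are proper subcubes, and $O\subset O_0\subset\dots\subset O_m$. For $Q\in\mathcal S_j$ with $j\ge1$, maximality gives
\[
|\omega|(O_{j-1}\cap Q)\le D^{j-1}|\omega|(O\cap Q)\le\tfrac12|\omega|(Q).
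\]
So the sets $E_Q:=Q\setminus O_{j-1}$ are pairwise disjoint, $|\omega|(E_Q)\ge\frac12|\omega|(Q)$, and no cube belongs to two of the families.

Let $\mathcal S$ be a finite subfamily of $\mathcal S_1\cup\dots\cup\mathcal S_m$, and let $\varepsilon_Q$ be independent random signs. Choose unimodular Borel functions $\xi_Q$ with $\xi_Q\Lambda\phi_{\widehat Q}=|\Lambda\phi_{\widehat Q}|$ on $Q$. Put
\[
g:=\sum_{Q\in\mathcal S}\varepsilon_Q\,\ell(Q)\phi_{\widehat Q},\qquad h:=\sum_{Q\in\mathcal S}\varepsilon_Q\,\xi_Q1_{E_Q}.
\]
Then $g\in\Lip(20Q_0)$, $\|g\|_\infty\lesssim\ell(Q_0)$ and $|h|\le1$. Since $1_{\widehat Q}\lesssim M1_Q$, the Khintchine and Fefferman--Stein inequalities give
\[
\mathbb E\|\nabla g\|_q\lesssim\Big\|\Big(\sum_{Q\in\mathcal S}1_{\widehat Q}\Big)^{1/2}\Big\|_q\lesssim\Big\|\Big(\sum_{Q\in\mathcal S}1_Q\Big)^{1/2}\Big\|_q\le m^{1/2}|Q_0|^{1/q}.
\]
By (5.8), each $\Lambda\phi_{\widehat Q}$ is a finite measure in $20Q_0$. Using (4.9), independence, and (5.8) on $20Q_0$, we obtain
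\[
\sum_{Q\in\mathcal S}|Q|\lesssim\sum_{Q\in\mathcal S}\ell(Q)\,|\Lambda\phi_{\widehat Q}|(E_Q)=\mathbb E\int h\,d(\Lambda g)\lesssim m^{1/2}|Q_0|.
\]
As $\mathcal S$ exhausts all $m$ families, the left side tends to $\sum_{j=1}^m|O_j|\ge m|O|$. This proves (5.9).

Thus sets of small relative $|\omega|$-measure in a cube have small relative Lebesgue measure. Both measures are doubling, so by \cite{CF} they are $A_\infty$-equivalent. Hence $\omega\in RH_s$ for some $s>1$.
\end{proof}

\noindent{\bf Part 3: conclusion.} Let $1<s<\infty$. By (2.4), $(R)_s^L$ implies (1.5). In turn, (1.5) implies (5.1) by H\"older's inequality, and it implies $\omega\in RH_s$ by (4.9) and the choice $f=\phi_{\widehat Q}$. These two properties imply $(R)_s^L$ by Lemma 5.1. So all three statements are equivalent. By H\"older's inequality and Gehring's lemma, the set of exponents for which they hold is the open interval $(1,s(L))$. This proves the second assertion of the theorem.

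If (1.3) holds, then Lemmas 5.2 and 5.1 give $r<s(L)$. Moreover,
\[
\langle[\Lambda^\top,g]h,f\rangle=-\langle[\Lambda,g]f,h\rangle.
\]
So $\Lambda^\top$ satisfies (5.6) with $(p,q,r)$ replaced by $(r',q,p')$, a triple which again obeys (1.4). Hence $p'<s(L^\top)$.

Conversely, suppose that $r<s(L)$ and $p'<s(L^\top)$. Then both $s(L)$ and $s(L^\top)$ exceed $1$. For $r<s<s(L)$ we have (5.1) and $\omega\in RH_s$, so Lemma 4.4 gives $(D)_{r'}^{L^\top}$. The same argument for $L^\top$ gives $(D)_p^L$. Theorem 1.1 now yields (1.3), and Theorem 1.2 is proved. \hfill$\Box$

\begin{thebibliography}{AAAHK}\small

\bibitem[AAAHK]{AAAHK} M. A. Alfonseca, P. Auscher, A. Axelsson, S. Hofmann and S. Kim, Analyticity of layer potentials and $L^2$ solvability of boundary value problems for divergence form elliptic equations with complex $L^\infty$ coefficients, \emph{Adv. Math.} 226 (2011).

\bibitem[A1]{A1} P. Auscher, Regularity theorems and heat kernel for elliptic operators, \emph{J. London Math. Soc.} 54 (1996).

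\bibitem[A2]{A2} P. Auscher, On Hofmann's bilinear estimate, arXiv:0812.3216.

\bibitem[AHLMT]{AHLMT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and Ph. Tchamitchian, The solution of the Kato square root problem for second order elliptic operators on $\rn$, \emph{Ann. of Math.} 156 (2002).

\bibitem[CFMS]{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, Boundary behavior of nonnegative solutions of elliptic operators in divergence form, \emph{Indiana Univ. Math. J.} 30 (1981).

\bibitem[Ca]{Ca} A. P. Calder\'on, Commutators of singular integral operators, \emph{Proc. Nat. Acad. Sci. USA} 53 (1965).

\bibitem[Ch]{Ch} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral, \emph{Colloq. Math.} 60/61 (1990).

\bibitem[CF]{CF} R. Coifman and C. Fefferman, Weighted norm inequalities for maximal functions and singular integrals, \emph{Studia Math.} 51 (1974).

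\bibitem[CMS]{CMS} R. Coifman, Y. Meyer and E. M. Stein, Some new function spaces and their applications to harmonic analysis, \emph{J. Funct. Anal.} 62 (1985).

\bibitem[D]{D} B. Dahlberg, Poisson semigroups and singular integrals, \emph{Proc. Amer. Math. Soc.} 97 (1986).

\bibitem[DHP]{DHP} M. Dindo\v s, S. Hofmann and J. Pipher, Regularity and Neumann problems for operators with real coefficients satisfying Carleson condition, arXiv:2207.10366.

\bibitem[DK]{DK} M. Dindo\v s and J. Kirsch, The regularity problem for elliptic operators with boundary data in Hardy--Sobolev space $HS^1$, arXiv:1110.5189.

\bibitem[EO1]{EO1} A. F. M. ter Elst and E. M. Ouhabaz, Dirichlet-to-Neumann and elliptic operators on $C^{1+\kappa}$-domains: Poisson and Gaussian bounds, arXiv:1705.10158.

\bibitem[EO2]{EO2} A. F. M. ter Elst and E. M. Ouhabaz, Commutator estimates and Poisson bounds for Dirichlet-to-Neumann operators with variable coefficients, arXiv:2404.18272.

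\bibitem[H]{H} S. Hofmann, Dahlberg's bilinear estimate for solutions of divergence form complex elliptic equations, \emph{Proc. Amer. Math. Soc.} 136 (2008).

\bibitem[HKMP]{HKMP} S. Hofmann, C. Kenig, S. Mayboroda and J. Pipher, The regularity problem for second order elliptic operators with complex-valued bounded measurable coefficients, \emph{Math. Ann.} 361 (2015).

\bibitem[HZ]{HZ} S. Hofmann and G. Zhang, $L^2$ estimates for commutators of the Dirichlet-to-Neumann map associated to elliptic operators with complex-valued bounded measurable coefficients on $\uhs$, arXiv:2102.06835.

\bibitem[JK]{JK} D. Jerison and C. Kenig, Boundary behavior of harmonic functions in non-tangentially accessible domains, \emph{Adv. Math.} 46 (1982).

\bibitem[KKPT]{KKPT} C. Kenig, H. Koch, J. Pipher and T. Toro, A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations, \emph{Adv. Math.} 153 (2000).

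\bibitem[KLS]{KLS} C. Kenig, F. Lin and Z. Shen, Periodic homogenization of Green and Neumann functions, \emph{Comm. Pure Appl. Math.} 67 (2014).

\bibitem[KP]{KP} C. Kenig and J. Pipher, The Neumann problem for elliptic equations with non-smooth coefficients, \emph{Invent. Math.} 113 (1993).

\bibitem[MPT]{MPT} M. Mourgoglou, B. Poggi and X. Tolsa, Solvability of the Poisson--Dirichlet problem with interior data in $L^{p'}$-Carleson spaces and its applications to the $L^p$-regularity problem, arXiv:2207.10554.

\bibitem[MT]{MT} M. Mourgoglou and X. Tolsa, The regularity problem for the Laplace equation in rough domains, arXiv:2110.02205.

\bibitem[Se]{Se} S. Semmes, Square function estimates and the $T(b)$ theorem, \emph{Proc. Amer. Math. Soc.} 110 (1990).

\bibitem[S1]{S1} Z. Shen, Commutator estimates for the Dirichlet-to-Neumann map in Lipschitz domains, arXiv:1308.6226.

\bibitem[S2]{S2} Z. Shen, A relationship between the Dirichlet and regularity problems for elliptic equations, \emph{Math. Res. Lett.} 14 (2007).

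\end{thebibliography}
\end{document}
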